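\documentclass[12pt,onecolumn,twoside]{IEEEtran}

\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\defeq}{\triangleq}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hen}{\mathbb{H}}
\newcommand{\hen}{\mathrm{h}}
\newcommand{\Imu}{\mathbb{I}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Dbar}{\bar{\mathcal{D}}}
\newcommand{\Cg}{\mathsf{C}}
\newcommand{\dsum}{d^{*}_{\text{sum}}}
\newcommand{\dco}{d_c^{*}}
\newcommand{\kb}{\bar{k}}

\begin{document}
\sloppy

\title{A One-Time Pad Can Remove the Secrecy Constraints in Communication Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Secrecy normally costs a network some of its generalized degrees-of-freedom (GDoF). Li and Chen proved that this cost vanishes in three symmetric Gaussian settings once the transmitters share randomness: the two-user interference channel, the wiretap channel with a helper, and the two-user multiple access wiretap channel. We give a short proof of their result. Each transmitter encrypts its symbols with a one-time pad, and the two transmitters jointly subtract the key at the intended receiver only. Secrecy is then \emph{perfect} by construction, so neither a wiretap code nor a leakage estimate is needed. Reliability reduces to a minimum distance condition, and for the interference channel one union bound verifies it along the whole ``W'' curve. The proof covers \emph{every} choice of channel coefficients, apart from a singular case in which no positive secure GDoF is possible. With shorter keys and standard wiretap coding, the same scheme also yields the three theorems of Li and Chen on the minimal GDoF of common randomness.
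\end{abstract}

\section{Introduction}

A confidential message must be decodable at its destination and hidden from the other receivers \cite{Shannon:49,Wyner:75}. In Gaussian networks the second requirement often lowers the generalized degrees-of-freedom (GDoF). For example, the sum GDoF of the two-user symmetric interference channel is the ``W'' curve of \cite{ETW:08}, while the secure sum GDoF is smaller over a wide range of interference strengths (cf.~\cite{XU:14,ChenIC:18}). Li and Chen \cite{LC:19} showed that randomness known to both transmitters, and to neither receiver, restores the whole curve. They proved the analogous statements for the wiretap channel with a helper and the multiple access wiretap channel, and in most cases they determined how much randomness is needed.

The proof in \cite{LC:19}, which is the only one we know of, aligns a jamming signal with the information signal at each eavesdropper and cancels its side effects by a chain of further signals. The parameters are designed in thirteen cases. Each case needs a leakage bound and a decoding analysis, and these are then inserted into multiuser wiretap coding theorems.

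In this work we reprove all six theorems of \cite{LC:19} with one scheme. The idea is to let the shared signal \emph{decrypt at the legitimate receiver} instead of jamming at the eavesdropper. A transmitter sends the ciphertext $c=(s+u)\bmod Q$ of its symbol $s$. Both transmitters know the key $u$, so by inverting the channel matrix they can deliver $-u$ to the legitimate receiver and nothing to the other one. The first receiver sees $c-u$, which equals $s$ modulo $Q$. The second sees $c$, which is independent of $s$. What remains is a modulation problem with no secrecy constraint. For the interference channel we solve it by choosing two transmit scale factors at random. Since the averaging is over the design and not over the channel, there is no outage set.

The ingredients have a history. The one-time pad was analyzed in \cite{Shannon:49}, and subtracting it before a modulo reduction resembles dithering (cf.~\cite{EZ:04}). Sending random signals in the null space of a receiver is the artificial noise method of \cite{GN:08}. The closest earlier schemes, besides \cite{LC:19}, are those of Lee, Zhao and Khisti \cite{LZK:15}, in which two relays null common noise at the destination; one of those schemes also combines message and noise symbols at the source. Aligned jamming is likened to a one-time pad in \cite{XU:15pad}, and the one-bit carry argument that we use for short keys is due to He and Yener \cite{HY:09}. Private signals at the noise level come from \cite{ETW:08}. Measure bounds on the minimum distance of superposed constellations appear in \cite{MGMK:14,NM:13,DTD:15,CL:18}; without secrecy, multilayer constellations that work for all channel gains are given in \cite{QHY:20}. From \cite{LC:19} we keep the rate split, the reuse of one random symbol for two users, the alignment at the eavesdropper behind Theorem~\ref{thm:MACcr}, and the converse argument. No result of \cite{LC:19} is assumed. We quote only the single-user channel and wiretap coding theorems and the outer bounds for the channels without secrecy.

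Sections~\ref{sec:system} and~\ref{sec:results} contain the models and the results, and Section~\ref{sec:example} gives an example. The scheme is defined in Section~\ref{sec:scheme} and applied in Sections~\ref{sec:IC}--\ref{sec:MAC}. The converse is in Section~\ref{sec:converse}. We write $\Imu$, $\Hen$ and $\hen$ for mutual information, entropy and differential entropy, and $(a)^+=\max\{a,0\}$. The logarithm $\log$ is binary and $\ln$ is natural. For $k\in\{1,2\}$ we put $\kb=3-k$. Constants in $O(\cdot)$, and the meaning of ``large $P$'', may depend on $\alpha$ and on the channel coefficients.

\section{The three system models}\label{sec:system}

The models are those of \cite{LC:19}. At time $t=1,\dots,n$, receiver $r\in\{1,2\}$ observes
\begin{equation}
y_r(t)=g_{r1}x_1(t)+g_{r2}x_2(t)+z_r(t),\qquad g_{rk}\defeq\sqrt{P^{\alpha_{rk}}}\,h_{rk}.
\end{equation}
The noises are independent $\mathcal N(0,1)$ variables, and $\E|x_k(t)|^2\le1$. The coefficients $h_{rk}\in(1,2]$ are fixed and known to all nodes, $\alpha_{11}=\alpha_{22}=1$, and $\alpha_{12}=\alpha_{21}=\alpha\ge0$. Let $G=(g_{rk})$ and
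\[
\rho\defeq\sqrt P,\qquad L\defeq\ln\rho,\qquad \sigma\defeq\min\{1,\alpha\},\qquad \tau\defeq\max\{1,\alpha\},\qquad \mu\defeq(1-\alpha)^+ .
\]
We call the channel \emph{singular} if both $\alpha=1$ and $h_{11}h_{22}=h_{12}h_{21}$.

The messages $w_1,w_2$ and the common randomness $w_c$ are independent and uniform, with rates $R_1,R_2,R_c$. The input $x_k^n$ is a function of $(w_k,w_c)$, and the receivers do not know $w_c$. Message $w_k$ is meant for receiver $r_k$, and the other receiver $e_k$ is its eavesdropper. A rate tuple is achievable if, as $n\to\infty$, the error probabilities vanish and the leakages listed below are $o(n)$. Secrecy is \emph{perfect} if the leakages are zero. The region $\Dbar(\alpha)$ consists of the limits $(d_1,d_2,d_c)$, as $P\to\infty$, of achievable tuples divided by $\log\rho=\frac12\log P$.

\subsection{Interference channel with secrecy constraints (IC-SC)}
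Here $r_k=k$, and the leakages are $\Imu(w_1;y_2^n)$ and $\Imu(w_2;y_1^n)$. Let $\dsum(\alpha)$ be the largest $d_1+d_2$ in $\Dbar(\alpha)$, and $\dco(\alpha)$ the least $d_c$ with which it is attained.

\subsection{The wiretap channel with a helper (WTH)}
Here $w_2$ is empty, $r_1=r_2=1$, and the leakage is $\Imu(w_1;y_2^n)$. Let $d^*(\alpha)$ be the largest $d_1$, and $\dco(\alpha)$ the least $d_c$ with which it is attained.

\subsection{Multiple access wiretap channel (MAC-WT)}
Here $r_1=r_2=1$, and the leakage is $\Imu(w_1,w_2;y_2^n)$. Let $\mathcal D^*(\alpha)$ be the set of pairs $(d_1,d_2)$ attained with some $d_c$, and $\dco(\alpha,d_1,d_2)$ the least such $d_c$.

\section{The main results}\label{sec:results}

The theorems are numbered as in \cite{LC:19}.

\subsection{Removing the secrecy penalty}

\begin{theorem}[IC-SC]\label{thm:IC}
For every nonsingular IC-SC channel, $\dsum(\alpha)$ equals the sum GDoF without secrecy constraints,
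\[
W(\alpha)\defeq\begin{cases}
2(1-\alpha)&0\le\alpha\le\frac12\\
2\alpha&\frac12\le\alpha\le\frac23\\
2-\alpha&\frac23\le\alpha\le1\\
\alpha&1\le\alpha\le2\\
2&\alpha\ge2,
\end{cases}
\]
and it is achievable with perfect secrecy.
\end{theorem}

\begin{theorem}[WTH]\label{thm:WTH}
For every nonsingular WTH channel, $d^*(\alpha)=1$, and this is achievable with perfect secrecy.
\end{theorem}

\begin{theorem}[MAC-WT]\label{thm:MAC}
For every nonsingular MAC-WT channel,
\[
\mathcal D^*(\alpha)=\{(d_1,d_2):\ 0\le d_1\le1,\ \ 0\le d_2\le\alpha,\ \ d_1+d_2\le\max\{1,\alpha\}\},
\]
and every pair in this region is achievable with perfect secrecy.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:IC}--\ref{thm:MAC}]
Achievability is shown in Sections~\ref{sec:IC}, \ref{sec:WTH} and~\ref{sec:MAC}, respectively. The upper bounds are in Section~\ref{sec:convA}.
\end{proof}

In \cite{LC:19} secrecy is weak, and Theorem~\ref{thm:IC} is stated for almost all coefficients. The exclusion of singular channels from the other theorems is implicit there, since the signals for $\alpha=1$ are scaled by $h_{11}h_{22}-h_{12}h_{21}$. The exclusion is necessary: Section~\ref{sec:convB} shows that $d_1=d_2=0$ on a singular channel.

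\subsection{How short can the key be?}

The next three theorems concern the original requirement of $o(n)$ leakage.

\begin{theorem}[IC-SC]\label{thm:ICcr}
For every nonsingular IC-SC channel, $\dco(\alpha)=\dsum(\alpha)/2-(1-\alpha)^+$.
\end{theorem}

\begin{theorem}[WTH]\label{thm:WTHcr}
For every nonsingular WTH channel, $\dco(\alpha)=1-(1-\alpha)^+$.
\end{theorem}

\begin{theorem}[MAC-WT]\label{thm:MACcr}
Let $\alpha=1$. For almost all $\{h_{rk}\}$, we have $\dco(1,d_1,d_2)=\max\{d_1,d_2\}$ for all $(d_1,d_2)\in\mathcal D^*(1)$.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:ICcr}--\ref{thm:MACcr}]
Achievability is shown in Sections~\ref{sec:IC}, \ref{sec:WTH} and~\ref{sec:MAC}, respectively. The lower bounds are in Section~\ref{sec:convB}.
\end{proof}

The proof of Theorem~\ref{thm:MACcr} in \cite{LC:19} is likewise for almost all coefficients.

\section{Scheme example}\label{sec:example}

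Take the IC-SC channel with $\alpha=4/3$, which is also the example in \cite{LC:19}. User $k$ has a symbol $s_k$ and an independent uniform key $u_k$ in $\{0,\dots,Q-1\}$, where $Q$ is slightly below $\rho^{2/3}$. With $c_k=(s_k+u_k)\bmod Q$ and spacings $\xi_k$ slightly above $\rho^{-2/3}$, the inputs are
\[
\begin{pmatrix}x_1\\x_2\end{pmatrix}
=\begin{pmatrix}\xi_1c_1\\ \xi_2c_2\end{pmatrix}
-G^{-1}\begin{pmatrix}g_{11}\xi_1u_1\\ g_{22}\xi_2u_2\end{pmatrix}.
\]
The last term involves only the keys, so both transmitters can compute it. Receiver~1 observes
\[
y_1=g_{11}\xi_1\underbrace{(c_1-u_1)}_{\equiv\, s_1\ (\mathrm{mod}\ Q)}+\ g_{12}\xi_2\underbrace{c_2}_{\text{ciphertext}}+\ z_1 ,
\]
which is exactly independent of $s_2$. The noiseless output takes at most $2Q^2$ values in an interval of length about $\rho^{4/3}$. Lemma~\ref{lm:scale} will show that adjusting $\xi_1,\xi_2$ by factors between $1$ and $2$ keeps these values apart at both receivers. Each user then obtains $2/3$ GDoF.

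To compare, split $G=A+D$ into its antidiagonal and diagonal parts. The neutralization chain of \cite{LC:19} for this example consists of the first four terms of the series $G^{-1}=\sum_{m\ge0}(-A^{-1}D)^mA^{-1}$, applied to a jamming vector. We use the inverse itself.

\section{The scheme for the three channels}\label{sec:scheme}

In Sections~\ref{sec:scheme}--\ref{sec:MAC} the channel is nonsingular and $P$ is large.

\subsection{Signal design}

A \emph{design} is a fixed finite list of pulse amplitude modulated \emph{streams}. Stream $i$ belongs to a user $k(i)$ and has parameters $(\lambda_i,\beta_i,\theta_i)$, where $0\le\lambda_i\le\beta_i$ and $\theta_i\in[1,2]$. Only $\theta_i$ may depend on $P$. The alphabet size, the transmitted spacing and the spacing at receiver $r$ are
\[
Q_i\defeq\lceil\rho^{\lambda_i}/L^2\rceil,\qquad \xi_i\defeq\theta_iL\rho^{-\beta_i},\qquad a_{ri}\defeq g_{r,k(i)}\,\xi_i .
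\]
Thus $\log Q_i/\log\rho\to\lambda_i$, and $Q_i=1$ if $\lambda_i=0$. Let $d_k\defeq\sum_{i:k(i)=k}\lambda_i$, and let $\Ic_r$ be the set of streams meant for receiver $r$.

In each channel use, stream $i$ has a symbol $s_i$ and a key $u_i$, both in $\{0,\dots,Q_i-1\}$. The keys are taken from $w_c$, afresh at every time. Transmitter $k$ sends
\begin{equation}\label{eq:x}
x_k=\sum_{i:k(i)=k}\xi_ic_i-[G^{-1}b]_k,\qquad c_i\defeq(s_i+u_i)\bmod Q_i,\qquad b_r\defeq\sum_{i\in\Ic_r}a_{ri}u_i ,
\end{equation}
where $b=(b_1,b_2)^{\mathsf T}$. The outputs are
\begin{equation}\label{eq:y}
y_r=\sum_{i\in\Ic_r}a_{ri}(c_i-u_i)+\sum_{i\notin\Ic_r}a_{ri}c_i+z_r .
\end{equation}

Let us check the power. By nonsingularity, $|\det G|=|\rho^2h_{11}h_{22}-\rho^{2\alpha}h_{12}h_{21}|$ is at least a positive constant times $\rho^{2\tau}$. Hence the entries of $G^{-1}$ are $O(\rho^{-\tau})$. Since $\xi_i(Q_i-1)\le2/L$, we have $b_r=O(\rho^\tau/L)$ and $x_k=O(1/L)$. So $|x_k|\le1$ for all symbols and keys.

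\subsection{Minimum distance}

A \emph{difference} is an integer vector $q$ with $|q_i|\le2(Q_i-1)$ for all $i$. Whenever $q_i\ne0$, the definitions give
\begin{equation}\label{eq:size}
L\,\rho^{\alpha_{r,k(i)}-\beta_i}\ \le\ |a_{ri}q_i|\ \le\ \frac8L\,\rho^{\alpha_{r,k(i)}-\beta_i+\lambda_i}.
\end{equation}
We call the design \emph{separated} if, for large $P$ and $r=1,2$,
\begin{equation}\label{eq:sep}
\Big|\sum_ia_{ri}q_i\Big|\ge\frac L2\qquad\text{for every difference $q$ with $q_i\neq0$ for some $i\in\Ic_r$.}
\end{equation}

Suppose that this holds. By \eqref{eq:y}, $y_r=\sum_ia_{ri}m_i+z_r$ for integers $|m_i|\le Q_i-1$. Let the receiver choose the nearest point of this form. If $|z_r|<L/4$, then by \eqref{eq:sep} it finds the correct $m_i$, and hence $s_i=m_i\bmod Q_i$, for every $i\in\Ic_r$. The probability of $|z_r|\ge L/4$ vanishes as $P\to\infty$. Write $v_k\defeq(s_i)_{i:k(i)=k}$, and in all single-letter expressions let $v_1,v_2$ be uniform and independent of each other and of the keys. Fano's inequality then gives
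\begin{equation}\label{eq:rate}
\Imu(v_k;y_{r_k})=d_k\log\rho+o(\log\rho),
\end{equation}
whatever the joint distribution of the keys.

\subsection{Codebooks and secure rates}

\begin{lemma}\label{lm:pad}
A separated design achieves $(d_1,d_2)$ with perfect secrecy.
\end{lemma}

\begin{proof}
Take all keys independent and uniform, so that $d_c=d_1+d_2$. Draw the codewords $v_k^n(w_k)$ with independent uniform entries. Averaged over the other user's codebook, the channel from $v_k$ to $y_{r_k}$ is memoryless. By Shannon's random coding theorem, both average error probabilities vanish at the rates $R_k=(\Imu(v_k;y_{r_k})-1)^+$. Some pair of codebooks is therefore reliable, and \eqref{eq:rate} gives its GDoF.

Fix these codebooks. The ciphertext sequences $c_i^n$, $i\notin\Ic_r$, are uniform even when the messages, the keys of $\Ic_r$ and the noise are all given. By \eqref{eq:y}, $y_r^n$ is a function of these ciphertexts, the keys of $\Ic_r$, the noise, and the messages meant for receiver $r$. It is thus independent of the messages not meant for receiver $r$.
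\end{proof}

The next lemma is needed only for Theorems~\ref{thm:ICcr}--\ref{thm:MACcr}. It says that standard wiretap coding removes a bounded leakage at no cost in GDoF.

\begin{lemma}\label{lm:short}
In a separated design, let all keys be functions of one uniform $u\in\{0,\dots,Q-1\}$, where $\log Q/\log\rho\to d_c$. If $\Imu(v_k;y_{e_k}|v_{\kb})\le2$ for $k=1,2$ and large $P$, then $(d_1,d_2,d_c)\in\Dbar(\alpha)$.
\end{lemma}

\begin{proof}
See Appendix~\ref{app:short}.
\end{proof}

\section{Achievability for interference channel}\label{sec:IC}

\subsection{Proof for Theorem~\ref{thm:IC}}

Let $\lambda\defeq\min\{(2\alpha-1)^+,\alpha/2,1\}$. Then $2(\lambda+\mu)=W(\alpha)$, and
\begin{equation}\label{eq:exp}
\lambda+\mu\le\sigma\quad\text{and}\quad2\lambda+\mu\le\tau\qquad\text{whenever }\lambda>0 .
\end{equation}
User $k$ has a common stream $k$ with parameters $(\lambda,\lambda,\theta_k)$ and a private stream $k+2$ with parameters $(\mu,1,1)$. Thus $d_1=d_2=W(\alpha)/2$. Write $Q=Q_1=Q_2$. The scale factors come from the following lemma.

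\begin{lemma}\label{lm:scale}
For every large $P$ there are $\theta_1,\theta_2\in[1,2]$ such that
\begin{equation}\label{eq:scale}
|g_{r1}\theta_1q_1+g_{r2}\theta_2q_2|\ge\rho^{\lambda+\mu}
\end{equation}
for $r=1,2$ and all integer pairs $(q_1,q_2)\ne(0,0)$ with $|q_1|,|q_2|\le2(Q-1)$.
\end{lemma}

\begin{proof}
See Appendix~\ref{app:scale}.
\end{proof}

Consider the sum in \eqref{eq:sep} at either receiver. By \eqref{eq:size}, the receiver's own private stream contributes at most $8\rho^\mu/L$ in absolute value. The other private stream contributes at most $8/L$: this is \eqref{eq:size} if $\alpha\le1$, and its alphabet is $\{0\}$ if $\alpha>1$.

If $(q_1,q_2)\ne(0,0)$, the common streams contribute at least $L\rho^\mu$ by \eqref{eq:scale}, so the sum has absolute value at least $(L-16/L)\rho^\mu$. Otherwise the own private entry is nonzero, and the absolute value is at least $L-8/L$. The design is separated, and Lemma~\ref{lm:pad} proves the achievability of Theorem~\ref{thm:IC}.

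\subsection{Proof for Theorem~\ref{thm:ICcr}}

Keep the design, and take $u_1=u_2=u$ and $u_3=u_4=0$. The number $c_2-u$ is either $s_2$ or $s_2-Q$; let the bit $\chi$ record which. By \eqref{eq:y}, $y_2$ is a function of $v_2$, $c_1$, $\chi$ and $a_{23}s_3+z_2$. The ciphertext $c_1$ is independent of $(v_1,v_2,z_2)$, and $|a_{23}s_3|\le8/L\le1$. Hence
\begin{equation}\label{eq:leak}
\Imu(v_1;y_2|v_2)\le\Hen(\chi)+\Imu(s_3;a_{23}s_3+z_2)\le1+\tfrac12 .
\end{equation}
The same holds with the users exchanged. Lemma~\ref{lm:short} applies with $d_c=\lambda=W(\alpha)/2-\mu$.

\section{Achievability for wiretap channel with a helper}\label{sec:WTH}

Give user~1 a stream~1 with parameters $(1-\mu,1-\mu,1)$ and the private stream~3 of Section~\ref{sec:IC}, so that $d_1=1$. The helper has no stream. By \eqref{eq:size}, $|a_{11}q_1+a_{13}q_3|$ is at least $(L-8/L)\rho^\mu$ if $q_1\ne0$, and at least $L$ if $q_1=0\ne q_3$. The design is separated, and Lemma~\ref{lm:pad} gives the achievability of Theorem~\ref{thm:WTH}.

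For Theorem~\ref{thm:WTHcr}, take $u_1=u$ and $u_3=0$. Then $y_2=a_{21}c_1+a_{23}s_3+z_2$, and $\Imu(v_1;y_2)\le\frac12$ as in \eqref{eq:leak}. Lemma~\ref{lm:short} applies with $d_c=1-\mu$.

\section{Achievability for multiple access wiretap channel}\label{sec:MAC}

In this section each user has one stream, which carries the user's index.

\subsection{Proof for Theorem~\ref{thm:MAC}}

Let $(d_1,d_2)$ lie in the stated region. Name the users $j$ and $k$ so that $\alpha_{1j}=\sigma$ and $\alpha_{1k}=\tau$, and give them the parameters $(d_j,\sigma,1)$ and $(d_k,\tau-d_j,1)$. These are admissible because $d_j\le\sigma$ and $d_j+d_k\le\tau$. By \eqref{eq:size}, $|a_{1k}q_k+a_{1j}q_j|$ is at least $(L-8/L)\rho^{d_j}$ if $q_k\ne0$, and at least $L$ if $q_k=0\ne q_j$. The design is separated, and Lemma~\ref{lm:pad} applies.

\subsection{Proof for Theorem~\ref{thm:MACcr}}

Let $\alpha=1$ and $d_1+d_2\le1$. Now name the users so that $d_k\ge d_j$. Give user~1 the parameters $(d_1,d_k,h_{22})$ and user~2 the parameters $(d_2,d_k,h_{21})$. Then
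\[
a_{21}=a_{22},\qquad a_{1k}\ge L\rho^{d_j},\qquad \eta\defeq\frac{a_{1j}}{a_{1k}}=\Big(\frac{h_{12}h_{21}}{h_{11}h_{22}}\Big)^{\pm1}\in(0,4).
\]
Let $\|\cdot\|$ be the distance to the nearest integer, and let $\psi(m)=1/(m\ln^{3/2}(2m))$ for integers $m\ge1$. The set of $\eta\in(0,4)$ with $\|m\eta\|<\psi(m)$ has measure at most $8\psi(m)$, which is summable. By the Borel--Cantelli lemma, for almost every irrational $\eta$ there is $\kappa>0$ such that $\|m\eta\|\ge\kappa\psi(m)$ for all $m\ge1$. For almost all $\{h_{rk}\}$ this applies to both possible values of $\eta$.

For a difference with $q_j\ne0$ we have $|q_j|\le2\rho^{d_j}/L^2$ and $\ln(2|q_j|)\le L$. So, for large $P$,
\[
|a_{1k}q_k+a_{1j}q_j|\ge a_{1k}\|q_j\eta\|\ge\tfrac{\kappa}{2}L^{3/2}\ge L .
\]
If $q_j=0\ne q_k$, the left side is at least $a_{1k}\ge L$. The design is separated.

Take $u_k=u$ and $u_j=0$. Then $y_2=a_{21}(c_k+s_j)+z_2$. Since $0\le c_k+s_j<2Q_k$, this sum is determined by one bit and by its residue modulo $Q_k$. The residue is independent of $(v_1,v_2)$, so $\Imu(v_1,v_2;y_2)\le1$. Lemma~\ref{lm:short} applies with $d_c=d_k=\max\{d_1,d_2\}$.

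\section{Converse}\label{sec:converse}

Let $\Cg(x)\defeq\frac12\log(1+x)$.

\subsection{Converse for Theorems~\ref{thm:IC}--\ref{thm:MAC}}\label{sec:convA}

Drop the secrecy constraints. By Markov's inequality, there is a value of $w_c$ for which the total error probability and the two average block powers are each at most four times their means. Fixing this value gives an ordinary reliable code of power at most $4$. Put $S_{rk}=4g_{rk}^2$. For the interference channel, the standard outer bounds (\cite{ETW:08}; see also \cite[Ch.~6]{EK:11}) state that $R_k\le\Cg(S_{kk})$ and
\begin{align*}
R_1+R_2&\le\Cg(S_{11}+S_{12})+\Cg\Big(\frac{S_{22}}{1+S_{12}}\Big),\\
R_1+R_2&\le\Cg\Big(S_{12}+\frac{S_{11}}{1+S_{21}}\Big)+\Cg\Big(S_{21}+\frac{S_{22}}{1+S_{12}}\Big).
\end{align*}
Thus $d_1+d_2\le\min\{2,\ \tau+\mu,\ 2\max\{\alpha,1-\alpha\}\}=W(\alpha)$. The multiple access bounds $R_k\le\Cg(S_{1k})$ and $R_1+R_2\le\Cg(S_{11}+S_{12})$ (see \cite[Ch.~4]{EK:11}) give the converses of Theorems~\ref{thm:WTH} and~\ref{thm:MAC}.

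\subsection{Converse for Theorems~\ref{thm:ICcr}--\ref{thm:MACcr}}\label{sec:convB}

This is the argument of \cite{LC:19}, carried out once for the three settings. Fix $k$ and write $r=r_k$, $e=e_k$ and $\gamma=g_{rk}/g_{ek}$. In every setting $\Imu(w_k;y_e^n|w_{\kb})=o(n)$. For WTH and MAC-WT this follows directly from secrecy. For IC-SC the quantity is at most $\Imu(w_k;y_e^n)+\Hen(w_{\kb}|y_e^n)$, and receiver $e$ decodes $w_{\kb}$. By Fano's inequality and the chain rule,
\begin{align*}
nR_k&\le\Imu(w_k;y_e^n,w_c,y_r^n|w_{\kb})+o(n)\\
&\le nR_c+\Imu(w_k;y_r^n|y_e^n,w_c,w_{\kb})+o(n)\\
&\le nR_c+\hen(z_r^n-\gamma z_e^n)-\hen(z_r^n)+o(n).
\end{align*}
The last step holds because $y_r^n-\gamma y_e^n$ equals $z_r^n-\gamma z_e^n$ plus a multiple of $x_{\kb}^n$, which is a function of $(w_c,w_{\kb})$. Hence $R_k\le R_c+\Cg(\gamma^2)$, and
\begin{equation}\label{eq:conv}
d_c\ge d_k-(\alpha_{rk}-\alpha_{ek})^+ .
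\end{equation}
For Theorem~\ref{thm:ICcr}, apply \eqref{eq:conv} to a user with $d_k\ge W(\alpha)/2$. For Theorem~\ref{thm:WTHcr}, apply it with $d_1=1$. For Theorem~\ref{thm:MACcr}, apply it to both users.

On a singular channel the multiple of $x_{\kb}^n$ is zero, so $w_c$ can be left out of the chain above. This gives $R_k\le\Cg(\gamma^2)\le\Cg(4)$, and so $d_1=d_2=0$ for any amount of common randomness.

\section{Conclusion}

Transmitters that share a key can encrypt their symbols and have the channel decrypt them at one receiver. This reduces the GDoF results of \cite{LC:19} to a minimum distance condition, and it gives perfect secrecy on every nonsingular channel. Shorter keys give the minimal GDoF of common randomness under weak secrecy. We have not determined whether that minimum also suffices for perfect secrecy, nor the minimum for the MAC-WT channel with $\alpha\ne1$, which \cite{LC:19} also leaves open.

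\appendices

\section{Proof of Lemma~\ref{lm:short}}\label{app:short}

We use the single-user wiretap coding theorem in its random coding form (\cite{Wyner:75}, \cite[Sec.~22.1]{EK:11}; see \cite{BL:13} for general output alphabets). Consider a memoryless channel with a finite-valued input $v$ and outputs $y,y'$. Draw codewords $v^n(w,w')$ with i.i.d.\ entries, where $w,w'$ are independent and uniform with rates $R,R'$. If $R+R'<\Imu(v;y)$ and $R'>\Imu(v;y')$, then the codebook averages of the error probability at $y$ and of $\frac1n\Imu(w;y'^{\,n})$ tend to zero.

Give the two users independent codebooks of this kind with uniform entries, $R_k'=3$ and $R_k=(\Imu(v_k;y_{r_k})-4)^+$. Let $w_c=(u^n,w_1',w_2')$, so that $R_c=\log Q+6$. By \eqref{eq:rate}, these rates have GDoF $(d_1,d_2,d_c)$.

A user with $R_k=0$ has nothing to decode or hide. For any other user, apply the theorem with $y=y_{r_k}$ and $y'=(y_{e_k},v_{\kb})$. This is legitimate because $v_{\kb}^n$ is i.i.d.\ when averaged over its codebook, and that codebook is irrelevant once $v_{\kb}^n$ is given. Moreover $\Imu(v_k;y')=\Imu(v_k;y_{e_k}|v_{\kb})\le2<R_k'$. Adding the averages for the two users, we find a pair of codebooks with vanishing error probabilities and
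\[
\Imu(w_k;y_{e_k}^n)\le\Imu(w_k;y_{e_k}^n|w_{\kb})\le\Imu(w_k;y_{e_k}^n,v_{\kb}^n)=o(n),\qquad k=1,2 .
\]
This is the secrecy required for IC-SC and WTH. For MAC-WT, use $\Imu(w_1,w_2;y_2^n)=\Imu(w_1;y_2^n)+\Imu(w_2;y_2^n|w_1)$.

\section{Proof of Lemma~\ref{lm:scale}}\label{app:scale}

Let $K=2(Q-1)\le2\rho^\lambda/L^2\le\rho$. If $K=0$ there is nothing to prove. Otherwise $\lambda>0$, and \eqref{eq:exp} applies. If one of $q_1,q_2$ is zero, the left side of \eqref{eq:scale} is at least $\rho^\sigma\ge\rho^{\lambda+\mu}$ for any scale factors.

For the remaining pairs, draw $\theta_1,\theta_2$ independently and uniformly from $[1,2]$. Fix $r$, and choose $k$ with $g_{rk}\ge\rho^\tau$. Given $\theta_{\kb}$, inequality \eqref{eq:scale} fails only when $\theta_k$ lies in an interval of length at most $2\rho^{\lambda+\mu-\tau}/|q_k|$. We sum over the two receivers, the $2K$ values of $q_{\kb}$, and $q_k=\pm1,\dots,\pm K$. The probability of any failure is at most
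\[
16K\rho^{\lambda+\mu-\tau}\sum_{m=1}^K\frac1m\ \le\ \frac{32(1+L)}{L^2}\,\rho^{2\lambda+\mu-\tau}\ \le\ \frac{32(1+L)}{L^2}.
\]
This is less than $1$ for large $P$, so suitable $\theta_1,\theta_2$ exist.

\begin{thebibliography}{99}

\bibitem{Shannon:49}
C.~E. Shannon, ``Communication theory of secrecy systems,'' \emph{Bell Syst. Tech. J.}, vol.~28, no.~4, pp. 656--715, 1949.

\bibitem{Wyner:75}
A.~D. Wyner, ``The wire-tap channel,'' \emph{Bell Syst. Tech. J.}, vol.~54, no.~8, pp. 1355--1387, 1975.

\bibitem{ETW:08}
R.~H. Etkin, D.~N.~C. Tse, and H.~Wang, ``Gaussian interference channel capacity to within one bit,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~12, pp. 5534--5562, 2008.

\bibitem{XU:14}
J.~Xie and S.~Ulukus, ``Secure degrees of freedom of one-hop wireless networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~6, pp. 3359--3378, 2014.

\bibitem{ChenIC:18}
J.~Chen, ``Secure communication over interference channel: To jam or not to jam?'' 2018, arXiv:1810.13256.

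\bibitem{LC:19}
F.~Li and J.~Chen, ``Adding common randomness can remove the secrecy constraints in communication networks,'' 2019, arXiv:1907.04599.

\bibitem{EZ:04}
U.~Erez and R.~Zamir, ``Achieving $\frac12\log(1+\mathrm{SNR})$ on the AWGN channel with lattice encoding and decoding,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, no.~10, pp. 2293--2314, 2004.

\bibitem{GN:08}
S.~Goel and R.~Negi, ``Guaranteeing secrecy using artificial noise,'' \emph{IEEE Trans. Wireless Commun.}, vol.~7, no.~6, pp. 2180--2189, 2008.

\bibitem{LZK:15}
S.-H. Lee, W.~Zhao, and A.~Khisti, ``Secure degrees of freedom of the Gaussian diamond-wiretap channel,'' 2015, arXiv:1512.06291.

\bibitem{XU:15pad}
J.~Xie and S.~Ulukus, ``Secure degrees of freedom of multi-user networks: One-time-pads in the air via alignment,'' 2015, arXiv:1507.02266.

\bibitem{HY:09}
X.~He and A.~Yener, ``Providing secrecy with structured codes: Tools and applications to two-user Gaussian channels,'' 2009, arXiv:0907.5388.

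\bibitem{MGMK:14}
A.~S. Motahari, S.~O. Gharan, M.~A. Maddah-Ali, and A.~K. Khandani, ``Real interference alignment: Exploiting the potential of single antenna systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~8, pp. 4799--4810, 2014.

\bibitem{NM:13}
U.~Niesen and M.~A. Maddah-Ali, ``Interference alignment: From degrees of freedom to constant-gap capacity approximations,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~8, pp. 4855--4888, 2013.

\bibitem{DTD:15}
A.~Dytso, D.~Tuninetti, and N.~Devroye, ``Interference as noise: Friend or foe?'' 2015, arXiv:1506.02597.

\bibitem{CL:18}
J.~Chen and F.~Li, ``Adding a helper can totally remove the secrecy constraints in interference channel,'' 2018, arXiv:1812.00550.

\bibitem{QHY:20}
M.~Qiu, Y.-C. Huang, and J.~Yuan, ``Discrete signaling and treating interference as noise for the Gaussian interference channel,'' 2020, arXiv:2006.00151.

\bibitem{EK:11}
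A.~El~Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge University Press, 2011.

\bibitem{BL:13}
M.~R. Bloch and J.~N. Laneman, ``Strong secrecy from channel resolvability,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~12, pp. 8077--8098, 2013.

\end{thebibliography}

\end{document}
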